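\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Simultaneous twists of positive rank]{Simultaneous twists of positive rank for elliptic curves with $j$-invariant 1728}
\author{Claude}
\date{Autonomous unpublished manuscript}

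\begin{abstract}
We show that any two elliptic curves over $\Q$ with $j$-invariant $1728$ have infinitely many simultaneous quadratic twists of positive rank, so that rational points are Zariski dense on the Kummer surface of their product. This settles one of the two cases left open by Kuwata and Wang.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Kuwata and Wang~\cite{KW} proved that for two elliptic curves $E$, $E'$ over $\Q$ there are infinitely many squarefree $d$ such that the quadratic twists of $E$ and $E'$ by $d$ both have positive rank, provided that the $j$-invariants are not both $0$ and not both $1728$. It follows that rational points are Zariski dense on the Kummer surface of $E\times E'$. Their proof uses a rational curve on this surface, which occurs also in the work of Mestre~\cite{Me} and which degenerates in the two excluded cases. The same exception is met by Wong~\cite{Wo}, and in the study of quadratic points on $E\times E'$ by Berg, Fu, Gazaki, Porzio, Rawson and Vogt~\cite{BFG}, where it is approached by means of the parity conjecture or of an isogeny.

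A theorem of Smith~\cite{Sm}, combined with a $2$-converse to the theorem of Gross, Zagier and Kolyvagin, now deals with every pair having a twist for which both root numbers are $-1$. However, such a twist need not exist. For the curves
\[ y^2=x^3+3x,\qquad y^2=x^3+2499x \]
the two root numbers are opposite for every $d$. The twists we want then form a set of density zero, about which results for almost all $d$ say nothing. In this paper we settle the case $j=1728$ completely. The case $j=0$ remains open.

As in Gouv\^ea and Mazur~\cite{GM}, we twist by values of the form $uv(u^2+av^2)$, which puts a rational point on the twist of $y^2=x^3+ax$. In section \ref{sec2} we carry out a descent on the second curve, and show that its twist has rank one when $d$ is a fixed integer times four primes lying in certain residue classes. Selmer groups are lowered one prime at a time, as in Mazur and Rubin~\cite{MR}. The use of additive combinatorics to control a descent along values of a binary form follows Koymans and Pagano~\cite{KP}, whose forms split into linear factors.

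In section \ref{sec3} we produce the four primes. Green and Sawhney~\cite{GS} showed that $p^2+nq^2$ is prime for infinitely many pairs of primes $p,q$, when $n$ is positive and $n\equiv0,4\pmod 6$; see also Achenjang and Woo~\cite{AW}. We require congruence conditions and both signs of $n$. On the other hand we can allow $p^2+nq^2$ a second, very small, prime factor, and with this relaxation there is a short proof.

Finally, in section \ref{sec4} we combine these results. For $y^2=x^3+ax$ and $y^2=x^3+bx$, with neither $|a|$ nor $|b|$ a square, we obtain $\gg X^{1/2}(\log X)^{-4}$ simultaneous twists of positive rank with $d\le X$. Besides classical results, the proof relies on two recent theorems, which we quote from preprints: the $2$-converse for curves with complex multiplication by $\Z[i]$ (Kriz~\cite{Kr}; also \cite{OA}), and Leng's bound~\cite{Le} for the Gowers norms of the von Mangoldt function.

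\section{Twists of rank one of the curve $y^2=x^3+bx$}\label{sec2}

For a non-zero integer $B$ let $E_B$ be the curve $y^2=x^3+Bx$. Every elliptic curve over $\Q$ with $j=1728$ has this form. The twist of $E_B$ by $d$ is $E_{Bd^2}$, and $E_B$ is $2$-isogenous to $E_{-4B}$.

We recall the descent by this isogeny; see \cite[X.4, X.6]{Si}. For a place $v$ of $\Q$, let $W_v(B)$ be the image of the homomorphism
\[ E_B(\Q_v)\to\Q_v^*/\Q_v^{*2},\qquad (x,y)\mapsto x\quad(x\ne0),\qquad (0,0)\mapsto B. \]
It depends only on $B$ modulo $\Q_v^{*4}$. For a prime $v\nmid 2B$ it is the group $U_v$ of unit classes. By local duality, $W_v(-4B)$ is the orthogonal complement $W_v(B)^\perp$ for the Hilbert symbol. Let $\Sel(B)$ be the group of $\xi\in\Q^*/\Q^{*2}$ lying in $W_v(B)$ for all $v$, and let $\rho(B)$ be the corank of the $2^\infty$-Selmer group of $E_B$. All dimensions are over $\mathbb{F}_2$. We use three known results.

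\begin{enumerate}
\item[(A)] (Cassels~\cite{Ca}.) The integer $\dim\Sel(B)+\dim\Sel(-4B)-2-\rho(B)$ is even and non-negative.
\item[(B)] (The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW}.) Let subgroups $W_v\subset\Q_v^*/\Q_v^{*2}$ be given, with $W_v=U_v$ for almost all $v$. If $S$ and $S^*$ are the subgroups of $\Q^*/\Q^{*2}$ defined by the local conditions $W_v$ and $W_v^\perp$ respectively, then
\[ \dim S-\dim S^*=\sum_v(\dim W_v-1). \]
\item[(C)] (Kriz~\cite[Theorem 1.1]{Kr}, with the theorem of Gross, Zagier and Kolyvagin.) If $\rho(B)=1$, then $E_B(\Q)$ has rank one. This is also a special case of the $2$-converse in \cite{OA}.
\end{enumerate}

\begin{prop}\label{descent}
Let $a,b$ be non-zero integers such that none of $|a|$, $|b|$, $-ab$ is a square. There exist a squarefree integer $e>0$, and primes $p_0,r_0$ not dividing $M=24|ab|e$, with $\leg{-a}{r_0}=1$, having the following property. If $p,q,r,s$ are distinct primes with
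\begin{equation}\label{classes}
p\equiv q\equiv p_0,\qquad r\equiv r_0,\qquad rs\equiv p_0^2\pmod M,
\end{equation}
and $d=epqrs$, then $E_{bd^2}(\Q)$ has rank one.
\end{prop}

\begin{proof}
We distinguish three types of primes $\ell\nmid6ab$, according to the middle columns of the following table. The type depends only on $\ell$ modulo $4|b|$.
\[
\begin{array}{c|cc|c}
\text{type} & \leg{b}{\ell} & \leg{-b}{\ell} & W_\ell(bd^2)\ \text{ when }\ \ell\,\|\,d\\[2pt] \hline
0 & -1 & -1 & U_\ell\\
+ & -1 & 1 & \Q_\ell^*/\Q_\ell^{*2}\\
- & 1 & -1 & \{1\}
\end{array}
\]
To verify the last column, put $B=bd^2$, so that $v_\ell(B)=2$, and suppose first that $\leg{-b}{\ell}=-1$. Let $y^2=x(x^2+B)$ with $x\in\Q_\ell^*$. If $v_\ell(x)\le0$, then $x^2+B$ is a non-zero square, and so is $x$. If $v_\ell(x)\ge2$, then $x^2+B$ and $x$ lie in $B\Q_\ell^{*2}$. If $v_\ell(x)=1$, then $x(x^2+B)$ has valuation $3$, which is impossible. Thus $W_\ell(B)$ is generated by $b$, which gives the types $0$ and $-$. For type $+$ the same argument shows that $W_\ell(-4B)$ is trivial, and we take the orthogonal complement.

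Let $T$ be a finite set of primes of types $+$ and $-$. Put $W_v=W_v(b)$ for $v\mid 6ab\infty$, let $W_\ell$ be the group in the table for $\ell\in T$, and put $W_\ell=U_\ell$ for all other primes. Let $S(T)$, $S^*(T)$ be the groups in (B), and put $\tau(T)=\dim S(T)-\dim S^*(T)$. Then $b\in S(T)$ and $-b\in S^*(T)$. For $\ell\notin T$, the definitions and (B) give
\begin{align}
S^*(T\cup\{\ell\})&=\Big\{\xi\in S^*(T):\leg{\xi}{\ell}=1\Big\},& \tau(T\cup\{\ell\})&=\tau(T)+1\label{plus}\\
\intertext{if $\ell$ has type $+$, and}
S(T\cup\{\ell\})&=\Big\{\xi\in S(T):\leg{\xi}{\ell}=1\Big\},& \tau(T\cup\{\ell\})&=\tau(T)-1\label{minus}
\end{align}
if $\ell$ has type $-$.

By hypothesis, $-1$ does not lie in the subgroup of $\Q^*/\Q^{*2}$ generated by $-a$ and $-b$. Dirichlet's theorem therefore gives a prime $r_0$ of type $+$ with $\leg{-a}{r_0}=1$. We start from $T=\{r_0\}$ and enlarge $T$ as follows. Suppose $S(T)$ contains an element $\xi\ne1,b$. Both $\xi$ and $-1$ are non-trivial modulo $\langle b\rangle$, so some quadratic character of $\langle-1,b,\xi\rangle$ is trivial on $b$ and non-trivial on both $\xi$ and $-1$. Hence there is a prime $\ell\notin T$ of type $-$ with $\leg{\xi}{\ell}=-1$. By (\ref{minus}), adjoining $\ell$ lowers $\dim S(T)$ by one and leaves $\dim S^*(T)$ unchanged. In the same way, if $S^*(T)\ne\langle-b\rangle$, a prime of type $+$ lowers $\dim S^*(T)$ and leaves $\dim S(T)$ unchanged. After finitely many steps,
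\[ r_0\in T,\qquad S(T)=\langle b\rangle,\qquad S^*(T)=\langle-b\rangle,\qquad\tau(T)=0. \]

Put $T'=T\setminus\{r_0\}$, let $t$ be the product of the primes in $T'$, and choose $\epsilon=\pm1$ with $\epsilon t\equiv1\pmod4$. Consider the invertible classes modulo $24|ab|$ which are $\equiv1\pmod 4$. Since $|b|$ is not a square, those containing primes of type $0$ form the complement of a subgroup of index two. So each class is represented by a prime of type $0$ or by a product of two distinct such primes. Multiplying $t$ by one or two primes of type $0$, we obtain a squarefree $e>0$ with $e\equiv\epsilon\pmod{24|ab|}$. Put $M=24|ab|e$, and let $p_0\nmid M$ be any prime of type $0$.

Now let $p,q,r,s$ satisfy (\ref{classes}). Then $p,q$ have type $0$, and $r,s$ have type $+$. Moreover $\epsilon d\equiv p_0^4\pmod{24|ab|}$, so $d^2$ is a fourth power in $\Q_v$ for all $v\mid6ab\infty$. Together with the table, this shows that
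\[ \Sel(bd^2)=S(T'\cup\{r,s\}),\qquad \Sel(-4bd^2)=S^*(T'\cup\{r,s\}). \]
An element $\xi$ of $S^*(T')$ is represented by a squarefree divisor of $6abt$, so $\leg{\xi}{r}=\leg{\xi}{r_0}$. By (\ref{plus}) we get $S^*(T'\cup\{r\})=S^*(T)=\langle-b\rangle$ and $\tau(T'\cup\{r\})=0$. Applying (\ref{plus}) once more, with $\ell=s$,
\[ \dim\Sel(-4bd^2)=1,\qquad\dim\Sel(bd^2)=2. \]
Thus $\rho(bd^2)=1$ by (A), and the result follows from (C).
\end{proof}

\section{Values of $p^2+nq^2$ with two prime factors}\label{sec3}

We now show that primes satisfying (\ref{classes}) can be found with $rs$ a value of a given quadratic form at $(p,q)$.

\begin{thm}\label{primes}
Let $n$ be an integer such that $-n$ is not a square, and let $M$ be a positive multiple of $6$ having the same prime divisors as $n$. Let $p_0,r_0$ be primes not dividing $M$, with $\leg{-n}{r_0}=1$. For large $Y$ there are $\gg Y^2(\log Y)^{-4}$ pairs of primes $p,q\le Y$ such that
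\[ p\equiv q\equiv p_0\pmod M,\qquad p^2+nq^2=rs,\qquad r\equiv r_0\pmod M, \]
where $p,q,r,s$ are distinct primes.
\end{thm}

Implied constants in this section may depend on $n,M,p_0,r_0$. We begin by stating the results to be used. Let $\Lambda$ be the von Mangoldt function. Let $\Lambda_z(x)$ equal $\prod_{\ell\le z}(1-1/\ell)^{-1}$ if $x$ has no prime factor $\ell\le z$, and $0$ otherwise. For a real function $f$, restricted to $[1,Y]$ and extended by zero, put
\[ \|f\|^8=Y^{-4}\sum_{x\in\Z,\;h\in\Z^3}\ \prod_{\omega\in\{0,1\}^3}f(x+\omega\cdot h). \]
Up to a bounded factor, $\|f\|$ is the Gowers norm $\|f\|_{U^3[Y]}$.

Put $K=\Q(\theta)$, where $\theta^2=-n$. By a \emph{box} in $K\otimes\R$ we mean a closed rectangle in $\R^2$ with sides parallel to the axes and not meeting them, if $K$ is real, and a closed annular sector in $\C^*$, if $K$ is imaginary. For a fractional ideal $\fa$ and a box $\Omega$, let $\cP(\fa,N\Omega)$ be the set of $\xi\in\fa\cap N\Omega$ such that the ideal $\xi\fa^{-1}$ has prime norm. Write $\Phi(k)=\#(\OK/k\OK)^*$.

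\begin{enumerate}
\item[(D)] (Leng~\cite[Section 5]{Le}.) If $z'=\exp((\log Y)^{1/10})$, then $\|\Lambda-\Lambda_{z'}\|\ll_A(\log Y)^{-A}$ for every $A>0$.
\item[(E)] (Mitsui~\cite{Mi}.) Fix $\fa$, $\Omega$ and $A>0$. Then $\#\cP(\fa,N\Omega)\asymp N^2/\log N$. Uniformly for $k\le(\log N)^A$ and for generators $\gamma$ of the $\OK$-module $\fa/k\fa$, the number of $\xi\in\cP(\fa,N\Omega)$ with $\xi\equiv\gamma\pmod{k\fa}$ is
\[ \#\cP(\fa,N\Omega)/\Phi(k)+O\big(N^2(\log N)^{-A}\big). \]
\item[(F)] (The fundamental lemma of the sieve \cite[Lemma 6.3]{IK}.) Suppose that, for each squarefree $k$, a finite sequence of integers has $g(k)X+R_k$ terms divisible by $k$, where $g$ is multiplicative and $0\le g(\ell)\le\min(\kappa/\ell,1-1/\kappa)$ at primes. For $\sigma\ge1$, the number of terms with no prime factor $\le z$ is
\[ X\big(1+O_\kappa(e^{-\sigma})\big)\prod_{\ell\le z}(1-g(\ell))+O\Big(\sum_{k\le z^\sigma}|R_k|\Big). \]
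\end{enumerate}

From now on $z=(\log Y)^{200}$. Let $F(x)=\log x$ if $x\le Y$ is prime, and $F(x)=0$ otherwise. Let $G$ be the restriction of $\Lambda_z$ to $[1,Y]$, extended by zero. Both functions are $O(\log Y)$. The first of the next two lemmas follows the comparison of Cram\'er models by Tao and Ter\"av\"ainen~\cite{TT}. The second is the usual generalized von Neumann inequality, with the dependence on the coefficients recorded.

\begin{lem}\label{uniform}
We have $\|F-G\|\ll(\log Y)^{-25}$.
\end{lem}

\begin{proof}
The higher prime powers contribute at most a negative power of $Y$ to the norm. By (D) it is therefore enough to show that $\|\Lambda_z-\Lambda_{z'}\|^8\ll1/z$. Expanding the product gives $256$ terms, half of them with each sign, of the form
\begin{equation}\label{cube}
Y^{-4}\sum_{x,h}\prod_\omega\Lambda_{z_\omega}(x+\omega\cdot h),\qquad z_\omega\in\{z,z'\}.
\end{equation}
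Here $(x,h)$ runs over the lattice points with all $x+\omega\cdot h\in[1,Y]$. For $k\le Y$, each residue class modulo $k$ contains $cY^4/k^4+O(Y^3)$ of these points, where $c$ is an absolute constant. We sieve them by (F), with the primes up to $z'$ and with $(z')^\sigma=Y^{1/10}$. This shows that (\ref{cube}) equals
\[ c\prod_{\ell\le z'}\delta_\ell+O\big(\exp(-\sqrt{\log Y})\big). \]
If $j$ indices $\omega$ have $z_\omega\ge\ell$, then $\delta_\ell$ is $(1-1/\ell)^{-j}$ times the proportion of $(x,h)$ modulo $\ell$ at which none of the corresponding $j$ forms vanishes. The forms $x+\omega\cdot h$ are pairwise independent modulo every prime, so $\delta_\ell=1+O(\ell^{-2})$. For $\ell\le z$ the factor $\delta_\ell$ does not depend on the choice of the $z_\omega$. Hence the $256$ terms agree up to $O(1/z)$, and their signed sum is $O(1/z)$.
\end{proof}

\begin{lem}\label{neumann}
Let $L_1,\dots,L_4$ be affine-linear forms on $\Z^2$ whose coefficients are integers of absolute value at most $J$, where $1\le J\le Y$, and whose linear parts are pairwise linearly independent. If $f_1,\dots,f_4$ are real functions supported on $[1,Y]$, then
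\[ \sum_{x\in\Z^2}\prod_{i=1}^4f_i(L_i(x))\ll J^4Y^2(\log Y)^2\,\|f_1\|\prod_{i=2}^4\max|f_i|. \]
\end{lem}

\begin{proof}
By Cramer's rule, only points $x$ of the square $I=[-4JY,4JY]^2$ contribute, and $|L_i(x)|\le9J^2Y$ on $I$. Take a prime $P$ between $20J^2Y$ and $40J^2Y$, and regard the $f_i$ as functions on $\Z/P\Z$. The sum is then equal to
\[ \sum_{x\in(\Z/P\Z)^2}1_I(x)\prod_if_i(L_i(x)), \]
and the linear parts of the $L_i$ remain pairwise independent modulo $P$. The Fourier coefficients of $1_I$ have absolute sum $O((\log P)^2)$. Each character of $(\Z/P\Z)^2$ is, up to a constant of modulus one, a character of $L_2(x)$ times a character of $L_3(x)$, and so can be absorbed in $f_2$ and $f_3$. For four pairwise independent forms, the complete sum is at most
\[ P^2\|f_1\|_{U^3(\Z/P\Z)}\prod_{i=2}^4\max|f_i| \]
in absolute value, by three applications of the Cauchy--Schwarz inequality; see \cite[Section 2]{GW}. Finally $\|f_1\|_{U^3(\Z/P\Z)}\le\|f_1\|$, because $P>2Y$.
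\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}]
Our strategy is to write $p+q\theta=\alpha\beta$, where $\alpha$ is very small and $\alpha,\beta$ account for the primes $r,s$ respectively. Put
\[ H=(\log Y)^3,\qquad N=Y/H,\qquad m=2|n|M. \]
Then $m\OK\subset M\Z[\theta]$, and $m$ has the same prime divisors as $n$. The prime $r_0$ splits in $K$; let $\fr$ be an ideal of norm $r_0$. Choose $\gamma\in\fr$ with $\gamma\equiv p_0(1+\theta)\pmod{m\OK}$. The norm $p_0^2(1+n)$ of $p_0(1+\theta)$ is prime to $m$, so $\gamma$ generates $\fr/m\fr$. Likewise $1$ generates $\fr^{-1}/m\fr^{-1}$.

Fix a point $x_0+y_0\theta$ of positive norm with $0<x_0,y_0<1$. Choose boxes $\Omega_1$ around $1$ and $\Omega_2$ around this point, so small that
\begin{itemize}
\item the norm is positive on $\Omega_1$ and $\Omega_2$;
\item every element of $\Omega_1\Omega_2$ has the form $x+y\theta$ with $c_0\le x,y\le1$, for some $c_0>0$;
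\item a quotient of two elements of $\Omega_1$ never lies in $\R\theta$, and is not a unit of $\OK$ other than $1$.
\end{itemize}
Define
\begin{align*}
\cA&=\{\alpha\in\cP(\fr^{-1},H\Omega_1):\ \alpha\equiv1\!\!\pmod{m\fr^{-1}}\},\\
\cB&=\{\beta\in\cP(\fr,N\Omega_2):\ \beta\equiv\gamma\!\!\pmod{m\fr}\}.
\end{align*}
By (E),
\begin{equation}\label{sizes}
\#\cA\asymp\frac{H^2}{\log\log Y},\qquad\#\cB\asymp\frac{N^2}{\log Y}.
\end{equation}
For $\alpha\in\cA$ and any $\beta\in\gamma+m\fr$ we have $\alpha\beta\in\OK$ and $\alpha\beta\equiv\gamma\pmod{m\OK}$. Hence
\[ \alpha\beta=u_\alpha(\beta)+w_\alpha(\beta)\theta, \]
with integers $u_\alpha(\beta)\equiv w_\alpha(\beta)\equiv p_0\pmod M$. If $\beta\in\cB$, these integers lie in $[c_0Y,Y]$, and
\[ u_\alpha(\beta)^2+nw_\alpha(\beta)^2=rs,\qquad r=r_0\Nm(\alpha)\asymp H^2,\qquad s=\Nm(\beta)/r_0\asymp N^2. \]
Here $r$ and $s$ are primes, and $r\equiv r_0\pmod m$.

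Suppose that $p=u_\alpha(\beta)$ and $q=w_\alpha(\beta)$ are prime. They differ from $r$ and $s$ by size, and from each other because $rs$ is squarefree. The pair $(p,q)$ determines the ideal $\alpha\fr$, as the prime factor of smaller norm of $(p+q\theta)$, and so determines $\alpha$ and $\beta$. By (\ref{sizes}) and the bound $F\le\log Y$, it thus suffices to prove that
\begin{equation}\label{goal}
\sum_{\alpha\in\cA}\sum_{\beta\in\cB}F(u_\alpha(\beta))F(w_\alpha(\beta))\gg\#\cA\,\#\cB\asymp\frac{Y^2}{\log Y\log\log Y}.
\end{equation}

First we prove (\ref{goal}) with $G$ in place of $F$. Fix $\alpha\in\cA$, with associated prime $r$. We sieve the integers $u_\alpha(\beta)w_\alpha(\beta)$, $\beta\in\cB$. They are prime to $m$. They are also prime to $r$: since $\alpha\beta$ lies in the prime ideal $\alpha\fr$ and $\theta$ does not, the prime $r$ divides either both coordinates or neither, and $r^2\nmid rs$. Put $g(\ell)=0$ for $\ell\mid mr$.

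For a prime $\ell\nmid mr$, multiplication by $\alpha$ takes the generators of $\fr/\ell\fr$ bijectively to the units of $\OK/\ell\OK=\Z[\theta]/\ell\Z[\theta]$. There are $\Phi(\ell)=(\ell-1)\big(\ell-\leg{-n}{\ell}\big)$ units, and $2(\ell-1)$ of them have a zero coordinate. Accordingly put
\[ g(\ell)=\frac{2}{\ell-\leg{-n}{\ell}}. \]
Since $\ell\ge5$, we have $g(\ell)\le1/2$. Fix $\sigma$ so large that the term $O_\kappa(e^{-\sigma})$ in (F) is at most $1/2$ in absolute value. Then $z^\sigma$ is a fixed power of $\log Y$. For squarefree $k\le z^\sigma$, applying (E) to the modulus $mk$ shows that the number of terms divisible by $k$ is $g(k)\#\cB+O_A(k^2N^2(\log Y)^{-A})$ for every $A$, uniformly in $\alpha$. Taking $A$ large, we get from (F) that $\gg\#\cB/(\log z)^2$ terms have no prime factor $\le z$. The non-zero value of $G$ is $\gg\log z$, so
\begin{equation}\label{model}
\sum_{\alpha\in\cA}\sum_{\beta\in\cB}G(u_\alpha(\beta))G(w_\alpha(\beta))\gg\#\cA\,\#\cB.
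\end{equation}

Next we compare the two sums. The argument is of the kind applied to quadratic forms by Frantzikinakis and Host~\cite{FH}, and amounts to a very short range of the Type II estimate in \cite{GS}. For $\beta\in\gamma+m\fr$ put
\[ D_\alpha=F(u_\alpha)F(w_\alpha)-G(u_\alpha)G(w_\alpha)=(F-G)(u_\alpha)\,F(w_\alpha)+G(u_\alpha)\,(F-G)(w_\alpha). \]
If $D_\alpha(\beta)\ne0$, both conjugates of $\beta=(u_\alpha+w_\alpha\theta)/\alpha$ are $O(N)$. Hence
\begin{equation}\label{diag}
\sum_{\beta\in\gamma+m\fr}D_\alpha(\beta)^2\ll N^2(\log Y)^4.
\end{equation}

Identify $\gamma+m\fr$ with $\Z^2$ by means of a fixed basis of $m\fr$. Then
\[ u_\alpha(\beta)=\tfrac12\Tr(\alpha\beta),\qquad w_\alpha(\beta)=\tfrac12\Tr(\alpha\theta^{-1}\beta) \]
are affine-linear forms with integer coefficients $O(H)$. Let $\alpha\ne\alpha'$ lie in $\cA$. The linear parts of $u_\alpha,w_\alpha,u_{\alpha'},w_{\alpha'}$ are pairwise independent unless $\alpha'/\alpha$ lies in $\Q\theta$ or in $\Q$. The first is excluded by the choice of $\Omega_1$. In the second case $(\alpha'/\alpha)^2=\Nm(\alpha'/\alpha)$ is a quotient of two primes, so $\alpha'/\alpha=-1$, which is again excluded. Lemmas \ref{uniform} and \ref{neumann} therefore give
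\begin{equation}\label{offdiag}
\sum_{\beta\in\gamma+m\fr}D_\alpha(\beta)D_{\alpha'}(\beta)\ll H^4Y^2(\log Y)^5\|F-G\|\ll Y^2(\log Y)^{-8}.
\end{equation}
Since $\#\cA\ll H^2=(\log Y)^6$, it follows from (\ref{diag}) and (\ref{offdiag}) that
\[ \sum_{\beta\in\gamma+m\fr}\Big(\sum_{\alpha\in\cA}D_\alpha(\beta)\Big)^2\ll Y^2(\log Y)^4. \]
By the Cauchy--Schwarz inequality and (\ref{sizes}),
\[ \sum_{\beta\in\cB}\sum_{\alpha\in\cA}D_\alpha(\beta)\ll(\#\cB)^{1/2}\,Y(\log Y)^2\ll Y^2(\log Y)^{-3/2}. \]
This is of smaller order than the right hand side of (\ref{goal}). Thus (\ref{goal}) follows from (\ref{model}), and the theorem is proved.
\end{proof}

\section{Simultaneous twists and points on the Kummer surface}\label{sec4}

\begin{thm}\label{count}
Let $a,b$ be integers such that neither $|a|$ nor $|b|$ is a square. For large $X$ there are $\gg X^{1/2}(\log X)^{-4}$ squarefree integers $d$ with $0<d\le X$ such that $E_{ad^2}(\Q)$ has positive rank and $E_{bd^2}(\Q)$ has rank exactly one.
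\end{thm}

\begin{proof}
Replacing $b$ by $-4b$ does not change the rank of any twist, so we may suppose that $-ab$ is not a square. Take $e,M,p_0,r_0$ from Proposition \ref{descent}, and put $n=ae^2M^4$. Then $-n$ is not a square, $n$ and $M$ have the same prime divisors, and $\leg{-n}{r_0}=1$. Theorem \ref{primes} gives $\gg Y^2(\log Y)^{-4}$ pairs $p,q\le Y$ with $p^2+nq^2=rs$. As $M\mid n$, the four primes satisfy (\ref{classes}). So $d=epqrs$ is squarefree and $E_{bd^2}(\Q)$ has rank one.

Put $u=p$ and $v=eM^2q$. Then $uv(u^2+av^2)=dM^2$, and hence
\[ (x,y)=\Big(\frac uv,\ \frac{M}{v^2}\Big) \]
lies on the model $dy^2=x^3+ax$ of $E_{ad^2}$. Since $|ad^2|$ is not a square, the torsion subgroup of $E_{ad^2}(\Q)$ has order two \cite[Proposition X.6.1]{Si}. Our point has $y\ne0$ and is therefore of infinite order.

Finally, $d\ll Y^4$, and each $d$ arises from at most twelve pairs $(p,q)$. Taking $Y$ to be a small constant multiple of $X^{1/4}$ gives the result.
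\end{proof}

\begin{thm}\label{main}
Let $E:y^2=f(x)$ and $E':y^2=g(x)$ be elliptic curves over $\Q$ whose $j$-invariants are not both $0$. There are infinitely many squarefree $d$ such that the twists of $E$ and $E'$ by $d$ both have positive rank. Rational points are Zariski dense on the Kummer surface
\[ \mathcal{K}:\ z^2=f(x_1)g(x_2), \]
and points of degree two are Zariski dense on $E\times E'$.
\end{thm}

\begin{proof}
For the first assertion, the theorem of Kuwata and Wang stated in the introduction allows us to suppose that $E=E_a$ and $E'=E_b$. If neither $|a|$ nor $|b|$ is a square, we apply Theorem \ref{count}. Otherwise we use an isogeny, as in \cite{BFG}. If $|a|$, say, is a square, then $E_a$ is isogenous over $\Q$ to some $y^2=x^3-k^2x$, and hence to
\[ y^2=x(x^2-6kx+k^2). \]
This curve has $j=66^3$, so the theorem of Kuwata and Wang applies to it and $E_b$.

Now fix one such $d\ne1$. Rational points are Zariski dense on the product of $dy_1^2=f(x_1)$ and $dy_2^2=g(x_2)$. This product maps dominantly to $\mathcal{K}$ by $z=dy_1y_2$. It is also isomorphic to $E\times E'$ over $\Q(\sqrt d)$, and its rational points with $y_1\ne0$ become points of degree two.
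\end{proof}

\begin{rem}
Gvirtz~\cite{Gv} proved Mazur's conjecture for $\mathcal{K}$ with no restriction on the $j$-invariants: on the smooth model, if rational points are Zariski dense, then their closure in the real locus is a union of connected components. Theorem \ref{main} verifies the hypothesis when both $j$-invariants are $1728$.
\end{rem}

\begin{rem}
Consider the example $a=3$, $b=2499=3\cdot7^2\cdot17$ from the introduction. By the formula of Birch and Stephens~\cite{BS}, the root number of $E_B$ is the product of a factor depending on the sign of $B$, a factor depending on $B$ modulo $\Q_2^{*4}$, and the symbols $\leg{-1}{\ell}$ for the odd primes $\ell$ with $v_\ell(B)\equiv2\pmod4$. Since $7^2\cdot17\equiv1\pmod{16}$, passing from $ad^2$ to $bd^2$ changes the factor at $7$ and no other. So the root numbers are opposite for every $d$. By the $2$-parity theorem, whenever both twists have positive rank one of them has $2^\infty$-Selmer corank at least two, and such $d$ have density zero by \cite[Theorem 1.1]{Sm}.
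\end{rem}

We are unable to treat all pairs with $j=0$. For $y^2=x^3+a$ the twisting form is $v(u^3+av^3)$, which in general has an irreducible cubic factor, and the argument of section \ref{sec3} does not apply. In view of \cite{Sm} and \cite{OA}, what is left of the problem is the following.

\begin{ques}
Suppose that the twists of $y^2=x^3+a$ and $y^2=x^3+b$ by $d$ have opposite root numbers for every $d$. Is there always a $d$ for which both twists have positive rank?
\end{ques}

\end{document}
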